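\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Oh}{{\cal O}}
\newcommand{\tO}{\tilde{\cal O}}

\begin{document}

\title{Finding a central vertex within $k$-Helly graphs:\\ an algorithm and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A graph is {\em $k$-Helly} if any family of balls that intersect $k$ at a time has a common vertex. For fixed $k$, the radius of such a graph can be computed in quasi-linear time. Ducoffe asked whether a central vertex can be found in truly subquadratic time. We find one in $\tO(m\sqrt{kn})$ time w.h.p., even with edge lengths and vertex costs, and we prove that the factor $\sqrt n$ is needed. Under the Combinatorial Clique Conjecture, no combinatorial algorithm runs in $\Oh(mn^{1/2-\varepsilon})$ time on $4$-Helly graphs with edge lengths. On unweighted $5$-Helly graphs, a combinatorial $\Oh(m^{5/4-\varepsilon})$-time algorithm would detect triangles in truly subcubic time. Under these conjectures, finding a central vertex is thus polynomially harder than computing its eccentricity. Under the first one, we also prove that combinatorial algorithms need essentially quadratic time for the median of unweighted $5$-Helly graphs and for the diameter of unweighted $4$-Helly graphs.
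\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a connected undirected graph with $n$ vertices and $m$ edges. Its edges have positive integer lengths, and it is {\em unweighted} if all lengths are $1$. We write $dist(u,v)$ for the distance and $N^r[v]=\{u \mid dist(u,v)\le r\}$ for a ball. The eccentricity of $v$ is $e(v)=\max_u dist(u,v)$, and its total distance is $TD(v)=\sum_u dist(u,v)$. The radius and the diameter are the smallest and the largest eccentricity. Two classical location problems are the subject of this paper:
\begin{itemize}
\item {\sc Center}: find a vertex of minimum eccentricity (a {\em central vertex});
\item {\sc Median}: find a vertex of minimum total distance (a {\em median}).
\end{itemize}
One shortest-path search per vertex solves both in $\tO(nm)$ time. On general sparse graphs there are matching conditional lower bounds~\cite{AVW16,RV13}, which raises the question of which metric properties allow faster algorithms.

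\medskip
\noindent
One candidate is the Helly property. The {\em Helly number} of $G$ is the least $k$ such that every family of balls with empty intersection has a subfamily of at most $k$ balls with empty intersection. The graph is {\em $k$-Helly} if its Helly number is at most $k$, and {\em Helly} if it is $2$-Helly. For unweighted Helly graphs, Ducoffe and Dragan~\cite{DD19} computed the radius and the diameter in $\tO(m\sqrt n)$ time. Ducoffe~\cite{Duc20} solved {\sc Center} and {\sc Median} within the same bound, and Dragan, Ducoffe and Guarnera~\cite{DDG21} computed all eccentricities in deterministic $\Oh(m\sqrt n)$ time. These algorithms use the fact that local minima of $e$ and $TD$ are global. Chalopin et al.~\cite{CCDDV25} extended this local-search approach to several other classes.

\smallskip
\noindent
For $k\ge3$, published algorithms only give the {\em value} of the radius. Ducoffe~\cite{Duc20} computed it in $\tO(m\sqrt{kn})$ time. The work of Dragan, Ducoffe, Habib and Viennot~\cite{DDHV25} on certificates improves this to $\tO(km)$, because a $k$-Helly graph has a radius certificate of size $k$. Such a certificate shows that no vertex has a smaller eccentricity, but it does not locate a central vertex. The framework of Amenta and Clarkson~\cite{Ame94,Cla95} would locate one if ties could be broken without increasing the Helly number too much. Ducoffe~\cite{Duc20} identified this obstacle, and asked whether {\sc Center} is truly subquadratic for every fixed $k\ge3$.

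\subsection*{Our Contributions}

\paragraph{The complexity of {\sc Center}.} We answer this question, and we show that the obstacle has a polynomial price.
\begin{itemize}
\item A central vertex can be found w.h.p. in $\tO(m\sqrt{kn})$ time (Theorem~\ref{thm:center}). The algorithm accepts edge lengths and vertex costs. It does not need to know $k$, and its answer is correct on every graph.
\item For every fixed $k\ge4$, this is optimal among combinatorial algorithms for graphs with edge lengths, under the clique conjecture stated below (Theorem~\ref{thm:tight}).
\item The gap between the radius and {\sc Center} remains without edge lengths. A $T(m)$-time algorithm for unweighted $5$-Helly graphs detects triangles in graphs of bounded maximum degree $\Delta$ and order $N$ in $\tO(m^{1/4}T(\Oh(m)))$ time, where $m=N\Delta$ and $\Delta\ge N^{1/3}$ (Theorem~\ref{thm:triangle}).
\end{itemize}
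The algorithm discards candidates by asking whether a ball contains a central vertex. Once every ball holds either very few candidates or almost all of them, a centerpoint argument ends the search. For the lower bounds, we place the candidates in a grid, and we check the same hard predicate twice, along the rows and along the columns. If exactly one cell satisfies the predicate, then it is the only central vertex, and the double check keeps the Helly number constant.

\paragraph{Median and diameter.} The two other algorithms known for Helly graphs do not extend. Under the clique conjecture, combinatorial algorithms need $m^{2-o(1)}$ time for {\sc Median} on unweighted $5$-Helly graphs, and for the diameter of unweighted $4$-Helly graphs (Theorem~\ref{thm:median}).

\paragraph{Hypotheses and open cases.} The {\em Combinatorial Clique Conjecture}~\cite{ABV15,LVW18} says that for all fixed $K\ge3$ and $\delta>0$, no combinatorial algorithm detects a $K$-clique in an $N$-vertex graph in $\Oh(N^{K-\delta})$ time. As usual, ``combinatorial'' informally excludes fast matrix multiplication and similar algebraic tools. The case $K=3$ is the Boolean Matrix Multiplication (BMM) Conjecture~\cite{VW18}; see~\cite{CLW26} for recent upper bounds. Refutations of several other hypotheses, among them 3SUM, APSP and SETH, were announced in 2026 (see~\cite{AV26,Chu26}), and we use none of those. Our lower bounds are stated as unconditional reductions. We do not obtain lower bounds for $k=3$. For unweighted graphs and fixed $k\ge5$, we only place the combinatorial exponent of {\sc Center} between $5/4$ and $3/2$.

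\section{Center computation within $k$-Helly graphs}\label{sec:algo}

Given costs $c:V\to\mathbb{N}$, let $e_c(v)=\max_u c(u)\cdot dist(u,v)$. Lengths and costs are at most $n^{\Oh(1)}$. In the lemmas of this section, $G$ is arbitrary unless stated otherwise, and $k\le n$ is a parameter. Only the smallest ball around each center matters in an intersection. So we store a family ${\cal F}$ of balls as a function $\rho:V\to\mathbb{N}\cup\{\infty\}$, with ${\cal F}=\{N^{\rho(v)}[v]\mid v\in V\}$.

\paragraph{Sampling.}
Let $\kappa$ be a large constant and $s=\lceil\kappa k\ln n\rceil$. A {\em sample} of a nonempty set $X\subseteq V$ is a list $S$ of $s$ independent uniform elements of $X$; we count them with multiplicity. There are at most $n^2$ distinct balls. By Hoeffding's inequality and a union bound, w.h.p.
\begin{equation}\label{eq:sample}
\left|\frac{|S\cap Y|}{s}-\frac{|X\cap Y|}{|X|}\right|\le\frac18\qquad\text{for every intersection $Y$ of at most $k$ balls.}
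\end{equation}
The distances from $S$ to all vertices are computed in $\tO(km)$ time.

The first lemma is a form of the radius algorithm of~\cite{DDHV25}, which builds on the sampled greedy set cover of~\cite{SM10}. We prove it because we need it for arbitrary families.

\begin{lemma}\label{lem:test}
There is a test that, given ${\cal F}$, runs w.h.p. in $\tO(km)$ time. It rejects only if $\bigcap{\cal F}=\emptyset$, and it accepts only if every $k$ balls of ${\cal F}$ have a common vertex.
\end{lemma}

\begin{proof}
We maintain a set $X\supseteq\bigcap{\cal F}$, initially $V$, and we reject if it becomes empty. In one phase, we draw a sample $S$ of $X$ and set $S'=S$. While $|S'|>s/2$ and some ball of ${\cal F}$ misses at least $s/(2k)$ elements of $S'$, we select this ball and delete the missed elements from $S'$. At most $k$ balls are selected. With one counter per ball, this takes $\Oh(ns)$ time.

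If the loop ends with $|S'|>s/2$, then any $k$ balls of ${\cal F}$ together miss fewer than $s/2$ elements of $S'$, and we accept. Otherwise, we intersect $X$ with the selected balls. By~\eqref{eq:sample}, this multiplies $|X|$ by at most $5/8$. So w.h.p. there are $\Oh(\log n)$ phases.
\end{proof}

For $\beta:V\to\mathbb{N}$, let $O_\beta(v)=\{u\mid dist(u,v)<\beta(v)\}$. This set is a ball or is empty.

\begin{lemma}\label{lem:split}
Given a nonempty $X\subseteq V$, we can compute one of the following in $\tO(km)$ time:
\begin{itemize}
\item[(a)] at most $k$ balls whose intersection $Y$ satisfies, w.h.p., $|X|/8\le|X\cap Y|\le5|X|/8$;
\item[(b)] a function $\beta$ such that every $k$ of the balls $N^{\beta(v)}[v]$ have a common vertex and, w.h.p., $|X\cap O_\beta(v)|\le7|X|/8$ for every $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw a sample $S$ of $X$ and set $S'=S$. For the current $S'$, let $\beta(v)$ be the least $r\ge0$ such that $N^r[v]$ misses fewer than $s/(2k)$ elements of $S'$. As long as $|S'|>s/2$, every $O_\beta(v)$ misses at least $s/(2k)$ elements of $S'$. While $|S'|>s/2$ and some $O_\beta(v)$ contains at least $s/4$ elements of $S'$, we select this ball, replace $S'$ by $S'\cap O_\beta(v)$, and update $\beta$. There are at most $k$ iterations. If each vertex keeps its distances to $S'$ in a balanced search tree, then the loop takes $\tO(ns)$ time in total.

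Suppose that it ends with $|S'|\le s/2$. Since $|S'|\ge s/4$, the selected balls satisfy (a), by~\eqref{eq:sample}. Suppose now that it ends with $|S'|>s/2$. Then any $k$ of the balls $N^{\beta(v)}[v]$ share an element of $S'$. Every $O_\beta(v)$ contains fewer than $s/4+s/2$ elements of $S$, so (b) follows from~\eqref{eq:sample}.
\end{proof}

\paragraph{Small balls.}
We use a standard variant of Dijkstra's algorithm, in which each vertex is settled for at most $t$ sources. Given $X\subseteq V$, it lists for every vertex its $t$ nearest elements of $X$, with their distances, in total $\tO(tm)$ time. The next lemma is the key step. The balls $N^{\beta(v)}[v]$ may be too large to list, but the ones that matter are unions of few small balls.

\begin{lemma}\label{lem:core}
If $|X\cap O_\beta(v)|\le t$ for every $v$, then we can compute $X\cap\bigcap_v N^{\beta(v)}[v]$ in $\tO(tm)$ time.
\end{lemma}

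\begin{proof}
Write $len(uv)$ for the length of an edge. Call $v$ {\em primitive} if $\beta(v)<\beta(u)+len(uv)$ for all its neighbours $u$. If $v$ is not primitive, then some neighbour $u$ satisfies $\beta(u)<\beta(v)$ and $N^{\beta(u)}[u]\subseteq N^{\beta(v)}[v]$. By induction on $\beta$, it suffices to intersect the balls of the primitive vertices.

We list every set $X\cap O_\beta(u)$, with the distances to $u$, in total $\tO(tm)$ time. Let $v$ be primitive, and let $x\ne v$ be in $X\cap N^{\beta(v)}[v]$. The neighbour $u$ of $v$ on a shortest $vx$-path satisfies
$$dist(u,x)\le\beta(v)-len(uv)<\beta(u),$$
so $x$ is on the list of $u$. Hence we obtain $X\cap N^{\beta(v)}[v]$ in $\Oh(t\deg(v))$ time by scanning the lists of the neighbours of $v$. Finally, we count for each $x\in X$ the primitive vertices whose ball contains $x$.
\end{proof}

\paragraph{The search.}
We now shrink a set of candidates, in the spirit of binary search in graphs~\cite{EKS16}. The last step follows the classical proof of the centerpoint theorem from Helly's theorem.

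\begin{lemma}\label{lem:search}
There is an algorithm that, given ${\cal F}$, runs w.h.p. in $\tO(m\sqrt{kn})$ time, and either outputs a vertex of $\bigcap{\cal F}$ or fails. If $G$ is $k$-Helly and $\bigcap{\cal F}\ne\emptyset$, then w.h.p. it does not fail.
\end{lemma}

\begin{proof}
We maintain a set $X$, initially $V$, and we add balls to ${\cal F}$. We fail if $X$ becomes empty. Under the assumptions of the last sentence of the lemma, we keep the invariant
\begin{equation}\label{eq:inv}
\emptyset\ne\textstyle\bigcap{\cal F}\subseteq X.
\end{equation}
To {\em query} a family ${\cal A}$ of at most $k$ balls, with intersection $Y$, we run the test of Lemma~\ref{lem:test} on ${\cal F}\cup{\cal A}$. If it accepts, then we add ${\cal A}$ to ${\cal F}$ and replace $X$ by $X\cap Y$. If it rejects, then we replace $X$ by $X\setminus Y$. Both outcomes preserve~\eqref{eq:inv}, the first one by the Helly property.

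Let $p=1/\sqrt{kn}$ and $\tau=\lceil\kappa\ln n\rceil$. A round starts with Lemma~\ref{lem:split}. In case (a), we query the returned balls. In case (b), we apply the first of the following rules that is applicable.
\begin{enumerate}
\item If $\rho(v)<\beta(v)$ for some $v$, then we replace $X$ by $X\cap N^{\rho(v)}[v]$. This preserves~\eqref{eq:inv}, and the new set is contained in $O_\beta(v)$.
\item We put each element of $X$ in a set $Z$ independently with probability $p$, and we list the $\tau$ nearest elements of $Z$ for every vertex. If some $O_\beta(v)$ contains at least $\tau$ elements of $Z$, then we query this ball.
\item Otherwise, we apply Lemma~\ref{lem:core} with $t=\lceil2\tau/p\rceil$ and stop. We output a vertex of the computed set, after checking that it lies in $\bigcap{\cal F}$. If this is not possible, then we fail.
\end{enumerate}
By Chernoff bounds, the following holds w.h.p. for all balls $B$. If $|B\cap Z|\ge\tau$ then $|B\cap X|\ge\tau/(2p)$, and if $|B\cap Z|<\tau$ then $|B\cap X|\le2\tau/p$. In particular, Lemma~\ref{lem:core} applies in Rule~3.

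Every round but the last either multiplies $|X|$ by at most $7/8$, or removes at least $\tau/(2p)\ge\sqrt{kn}/2$ elements from $X$. So there are $\Oh(\log n+\sqrt{n/k})$ rounds, and each of them takes $\tO(km)$ time. Rule~3 is applied once, and takes $\tO(m\sqrt{kn})$ time.

It remains to consider Rule~3 when $G$ is $k$-Helly and~\eqref{eq:inv} holds. By Lemma~\ref{lem:split}(b), the set $\bigcap_v N^{\beta(v)}[v]$ is nonempty. Since Rule~1 did not apply, we have $\beta\le\rho$. So this set is contained in $\bigcap{\cal F}\subseteq X$, and Lemma~\ref{lem:core} finds it.
\end{proof}

\paragraph{Main Result.}

\begin{theorem}\label{thm:center}
There is a randomized algorithm that, on every graph $G$ with edge lengths and vertex costs $c$, outputs a vertex minimizing $e_c$. W.h.p. it runs in $\tO(m\sqrt{kn})$ time, where $k$ is the Helly number of $G$.
\end{theorem}

\begin{proof}
For an integer $\theta\ge0$, let ${\cal F}_\theta$ be given by $\rho(v)=\lfloor\theta/c(v)\rfloor$, with $\rho(v)=\infty$ if $c(v)=0$. Then $\bigcap{\cal F}_\theta=\{x\mid e_c(x)\le\theta\}$. Fix a guess for $k$. By binary search with Lemma~\ref{lem:test}, we find $\theta$ such that ${\cal F}_\theta$ was accepted, and either $\theta=0$ or ${\cal F}_{\theta-1}$ was rejected. Then $\min e_c\ge\theta$, whatever the Helly number is. We apply Lemma~\ref{lem:search} to ${\cal F}_\theta$. If it outputs a vertex, then this vertex is optimal. If $G$ is $k$-Helly, then $\bigcap{\cal F}_\theta\ne\emptyset$, and so it outputs one w.h.p.

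We try the guesses $2,4,8,\ldots$ until one succeeds, and we compute all distances if the guess exceeds $n$. The running times form a geometric series.
\end{proof}

\section{Lower bounds for the Center problem}\label{sec:lower}

All running times $T$ below are nondecreasing and at least linear. The algorithms may be randomized, with success probability $2/3$, and they need to work only on the stated class of graphs. All our reductions are combinatorial.

\paragraph{Leveled graphs.}
A {\em leveled graph} $H$ has an integer level $\lambda(v)\in[a,b]$ for each vertex, with $a<b$. Every edge $uv$ joins distinct levels and has length $|\lambda(u)-\lambda(v)|$. Let $L_i$ be the set of vertices of level $i$. Two vertices are {\em comparable} if they are joined by a {\em monotone} path, that is, a path along which the levels increase.

The {\em closure} $\widehat H$ is obtained by adding a path $o_{a+1/2},o_{a+3/2},\ldots,o_{b-1/2}$, called the {\em spine}, and by joining each $o_j$ to all of $L_{j-1/2}\cup L_{j+1/2}$. The new edges have length $1$, and we set $\lambda(o_j)=j$. Along an edge, the length equals the change of level, except on the edges between $H$ and the spine, where it exceeds it by $1/2$. It follows that in $\widehat H$ we have $dist(o_i,o_j)=|i-j|$ and $dist(v,o_j)=|\lambda(v)-j|+1/2$ for $v\in V(H)$. For distinct $u,v\in V(H)$ we have
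\begin{equation}\label{eq:dist}
dist(u,v)=\begin{cases}|\lambda(u)-\lambda(v)|&\text{if $u$ and $v$ are comparable,}\\ 2&\text{if $\lambda(u)=\lambda(v)$,}\\ |\lambda(u)-\lambda(v)|+1&\text{otherwise.}\end{cases}
\end{equation}

Fix a level $\alpha$. The {\em shadow} of a vertex $v\in V(H)\setminus L_\alpha$ is the set of vertices of $L_\alpha$ comparable with $v$. It comes {\em from below} or {\em from above}, depending on $\lambda(v)$. A family of shadows is {\em void} if it has a member from below, a member from above, and an empty intersection. The level $\alpha$ is {\em $k$-good} if every void family has a void subfamily of size at most $k$. Note that if a member of a void family has at most one vertex, then there is a void subfamily of size at most $3$.

\begin{lemma}\label{lem:closure}
Let $k\ge4$. If every level of $H$ is $k$-good, then $\widehat H$ is $k$-Helly.
\end{lemma}

\begin{proof}
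Let ${\cal F}$ be a family of balls with empty intersection. The {\em span} of $N^r[v]$ is the interval $[\lambda(v)-r,\lambda(v)+r]$; it contains the levels of all vertices of the ball. If some radius is $0$, or if two spans are disjoint, then two balls of ${\cal F}$ are disjoint. Otherwise, the spans and $[a,b]$ intersect in a nonempty interval. This interval contains no $j\in\mathbb{Z}+\frac12$, since $o_j$ would be in all the balls. So it is a single integer $\alpha$.

The radii are positive, so $a<\alpha<b$. Hence some span ends at $\alpha$, and some span starts at $\alpha$. Call a ball {\em tangent} if $\alpha$ is an endpoint of its span. A tangent ball is centered in $H$, and by~\eqref{eq:dist} it meets $L_\alpha$ in the shadow of its center. Two tangent balls from opposite sides meet only within $L_\alpha$. Any other ball of ${\cal F}$ contains $L_\alpha$, unless it is $N^1[v]$ with $v\in L_\alpha$.

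If such a ball $N^1[v]$ is in ${\cal F}$, then we take it, two opposite tangent balls, and a ball that misses $v$. These have no common vertex. Otherwise, the shadows of the tangent balls form a void family, and a void subfamily of size at most $k$ gives the required balls.
\end{proof}

\paragraph{Matching devices.}
Let $A$ and $B$ be lists of words of length $d$, in which some positions may be blank. Two words {\em match} if they have the same non-blank letter at some position. The {\em matching device} of $(A,B)$ is the following leveled graph, where superscripts give the levels. It has a path $a^0,\ldots,a^d$ for each $a\in A$, and a path $b^1,\ldots,b^{d+1}$ for each $b\in B$. For each position $i$ and each letter used there, it has a {\em hub} on level $i$. This hub is adjacent to the vertices $a^{i-1}$ and $b^{i+1}$ of all the words with this letter at position $i$. The device has size $\Oh((|A|+|B|)d)$, and $a^0$ is comparable with $b^{d+1}$ if and only if $a$ and $b$ match.

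\begin{lemma}\label{lem:thin}
Let a matching device $D$ be a subgraph of a leveled graph $H$, possibly with shifted levels. Assume for $1\le i\le d$ that
\begin{itemize}
\item each additional lower neighbour of a vertex $a^i$ is adjacent to all vertices of $D$ on that level;
\item no vertex $b^i$ has an additional upper neighbour.
\end{itemize}
Let $u,v\in V(D)$, and let $I$ be the set of vertices of some level that lie on a monotone $uv$-path of $D$. Then every void family on this level has at most two members whose intersection is disjoint from $I$.
\end{lemma}

\begin{proof}
This is clear if $|I|\le2$. Otherwise the level, say level $i$ of $D$, is strictly between those of $u$ and $v$. Say that $u$ is the lower one. Going up in $D$, a monotone path can leave an $A$-path but cannot enter one, and it can enter a $B$-path but cannot leave one. So $I$ has at most one vertex $a^i$, on the path of $u$, and at most one vertex $b^i$, on the path of $v$. A hub $y\in I$ is adjacent to $a^{i-1}$ and $b^{i+1}$, and so it is unique. Hence $I=\{a^i,y,b^i\}$.

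Every lower neighbour of $a^i$, and every upper neighbour of $b^i$, is adjacent to $y$. Take a member that misses $y$. It also misses $a^i$ if it comes from below, and it also misses $b^i$ if it comes from above. A second member misses the remaining vertex.
\end{proof}

\paragraph{Grids.}
A {\em grid} has $J$ rows, $J$ columns, and a set of {\em cells} $(j,l)\in[J]\times[J]$. For some $h\ge3$, each column $l$ has a {\em device} $D_l$, which is an unweighted leveled graph with levels $1,\ldots,h-1$. Each cell of the column has an {\em entry} on the first level of $D_l$, and an {\em exit} on its last level. In the same way, each row $j$ has a device $D'_j$, with an entry and an exit for each cell of the row. We require that the entry and exit of a cell are comparable in its column device if and only if they are comparable in its row device. In that case, the cell is {\em positive}. A grid is a {\em matching grid} if all its devices are matching devices. The {\em size} of a grid is $J^2+Jh$ plus the total size of its devices.

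We define a leveled graph $H_0$ with levels $-h,\ldots,h$. Level $0$ consists of the cells, a vertex $p_j^0$ for each row, and a vertex $q_l^0$ for each column. The upper half contains the devices $D_l$, paths $p_j^0,\ldots,p_j^{h-1}$ and $q_l^0,\ldots,q_l^{h-1}$, and a vertex $R_j$ on level $h$ for each row. We add the following edges:
\begin{itemize}
\item each cell $(j,l)$ is adjacent to $p_j^1$ and to its entry in $D_l$, and its exit in $D_l$ is adjacent to $R_j$;
\item $q_l^{i-1}$ is adjacent to all vertices of $D_l$ on level $i$, for $1\le i<h$;
\item $R_j$ is adjacent to $p_{j'}^{h-1}$ for all $j'\ne j$, and to $q_l^{h-1}$ for all $l$.
\end{itemize}
The lower half is defined in the same way, with the levels negated and with rows and columns exchanged. That is, $p$ and $q$ exchange roles, the row devices $D'_j$ are used, and level $-h$ has a vertex $C_l$ for each column.

We derive two leveled graphs from $H_0$. The closure of each has size linear in the size of the grid.
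\begin{itemize}
\item In $H_1$, every vertex outside the levels $0$ and $\pm h$ gets a level of its own. We preserve the order between the old levels, and we move the two extreme levels to $\pm h'$ for a large enough $h'=\Oh(|V(H_0)|)$. The edge lengths change, but comparability does not.
\item In $H_2$, which is unweighted, we keep the levels and add two paths $w^{-h+1},\ldots,w^{h-1}$ and $z^{-h},\ldots,z^{-1}$. For $0\le i<h$, we join $w^i$ to all of level $i+1$, and $w^{-i}$ to all of level $-i-1$ except $z^{-i-1}$. We join $z^{-1}$ to all of level $0$ except $w^0$.
\end{itemize}

\begin{lemma}\label{lem:grid}
Assume that the grid has exactly one positive cell $x^*$. Then $x^*$ is the only central vertex of $\widehat H_1$ and of $\widehat H_2$. The graph $\widehat H_1$ is $4$-Helly. For a matching grid, the graph $\widehat H_2$ is $5$-Helly.
\end{lemma}

\begin{proof}
Let $Row_j$ consist of $p_j^0$ and the cells of row $j$. Let $Col_l$ consist of $q_l^0$ and the cells of column $l$. A monotone path from a cell $(j,l)$ to $R_j$ must cross $D_l$ and leave it at the exit of this same cell. So the shadows on level $0$ of $H_0$ are of three kinds.
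\begin{itemize}
\item The shadow of $R_j$ is $(L_0\setminus Row_j)\cup\{x^*\}$, and that of $C_l$ is $(L_0\setminus Col_l)\cup\{x^*\}$.
\item {\em Column shadows} are subsets of some $Col_l$ that contain $q_l^0$. They come from $D_l$ and from the path $q_l$.
\item {\em Row shadows} are subsets of some $Row_j$ that contain $p_j^0$. They come from $D'_j$ and from the path $p_j$.
\end{itemize}
In $H_2$, each of these shadows gains the vertex $w^0$ and nothing else. The shadows of the $w^i$ are $\{w^0\}$, and those of the $z^i$ are $L_0\setminus\{w^0\}$.

Thus, in both graphs, $x^*$ is the only vertex of level $0$ that is comparable with all vertices of both extreme levels. By the distance formulas, $x^*$ has eccentricity $h'$ in $\widehat H_1$ and $h$ in $\widehat H_2$, and every other vertex has a larger one. We now check the condition of Lemma~\ref{lem:closure}. There are no void families on the extreme levels.

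\smallskip
\noindent
{\em Level $0$.} Consider a family of shadows of $H_0$ with empty intersection. The shadows of the first kind all contain $x^*$. So by symmetry we may assume that the family has a column shadow $M\subseteq Col_l$. Some member $M'$ misses $q_l^0$. It is a row shadow, a shadow of another column, or the shadow of $C_l$. In each case $|M\cap M'|\le1$, so three members have an empty intersection. One more member makes this subfamily void. Hence level $0$ of $H_1$ is $4$-good. Its other inner levels have at most one vertex, so $\widehat H_1$ is $4$-Helly.

In $H_2$, a void family must contain the shadow of some $z^i$, which comes from below. By the above, at most three members have no common vertex other than $w^0$. We add the shadow of $z^i$ and a member from above. Hence level $0$ of $H_2$ is $5$-good.

\smallskip
\noindent
{\em Levels $0<\alpha<h$ of $H_2$.} We partition $L_\alpha\setminus\{w^\alpha\}$ into {\em blocks}, each with a {\em root}. For each row, $\{p_j^\alpha\}$ is a block with root $p_j^\alpha$. For each column, $q_l^\alpha$ and the vertices of $D_l$ on level $\alpha$ form a block with root $q_l^\alpha$. Consider a void family.

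Suppose first that it contains the shadow $F$, from below, of a cell $(j,l)$ or of a vertex of $D_l$. Let $B$ be any member from above. Each $R_{j'}$ has at most one neighbour in $D_l$. So $F\cap B$ consists of at most one vertex $p_j^\alpha$, and of a set $I$ as in Lemma~\ref{lem:thin} (possibly empty). The assumptions of this lemma hold, because the additional lower neighbours lie on the paths $q_l$ and $w$. We obtain a void subfamily from $F$, $B$, one member missing $p_j^\alpha$, and two members for $I$.

Otherwise, each member from below is one of the following:
\begin{itemize}
\item the whole level $L_\alpha$, if it comes from the path $w$ or from a vertex of negative level outside $z$;
\item the set $L_\alpha\setminus\{w^\alpha\}$, if it comes from the path $z$;
\item a block, if it comes from some $p_j^i$ or $q_l^i$ with $i\ge0$.
\end{itemize}
Each member from above contains $w^\alpha$. It is either the shadow of some $R_j$, which contains every root except $p_j^\alpha$, or it meets at most one block, and then it contains the root of that block. In particular, a member that misses a root is disjoint from its block.

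Some member $M$ misses $w^\alpha$, and it comes from below. Some member $M'$ is contained in the union of one block and $\{w^\alpha\}$, since otherwise all members would contain $q_1^\alpha$. Some member $M''$ misses the root of this block. Then $M\cap M'\cap M''=\emptyset$, and adding a member from above gives a void subfamily of size at most $4$.

\smallskip
\noindent
{\em Levels $-h<\alpha<0$ of $H_2$.} The shadow of a vertex of the path $z$ is $\{z^\alpha\}$, so a void family containing it has a void subfamily of size at most $3$. In any other void family, no member from below contains $z^\alpha$, and we may ignore this vertex. The previous argument then applies by symmetry.
\end{proof}

\begin{lemma}\label{lem:isolate}
Given a grid of size $M$, we can decide w.h.p. whether it has a positive cell in $\tO(M)$ time, plus $\Oh(\log^2M)$ calls to an algorithm for {\sc Center} on $4$-Helly graphs. For a matching grid, an algorithm for unweighted $5$-Helly graphs also suffices. Each call is on a graph of size $\Oh(M)$.
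\end{lemma}

\begin{proof}
We isolate a solution as in~\cite{VV86}. For each $i\le2\log_2J+1$, we repeat the following $\Oh(\log M)$ times. We keep each cell independently with probability $2^{-i}$, and we run the algorithm on $\widehat H_1$, respectively $\widehat H_2$. The graph may be outside the promised class, so we stop the algorithm when it exceeds its time bound. We answer yes only if it outputs a positive cell, which we check by a search in the device.

If there are $P\ge1$ positive cells and $2^{i-1}\le P<2^i$, then exactly one of them is kept with probability at least $1/(2e)$. In that case, Lemma~\ref{lem:grid} applies.
\end{proof}

\paragraph{Main Results.}

\begin{theorem}\label{thm:tight}
Suppose that {\sc Center} can be solved in $T(n,m)$ time on $4$-Helly graphs with edge lengths in $\Oh(n)$. Then, for every fixed $g\ge1$, we can detect a $(3g+1)$-clique in an $N$-vertex graph in $\tO(T(n,m))$ time, where $n=\Oh(N^{2g})$ and $m=\Oh(N^{2g+1})$.

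In particular, under the Combinatorial Clique Conjecture, no combinatorial algorithm solves this problem in $\Oh(mn^{1/2-\varepsilon})$ time, nor in $\Oh(m^{3/2-\varepsilon})$ time, for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the input graph. Rows and columns are the $g$-tuples of vertices of $\Gamma$, and every pair $(j,l)$ is a cell. The devices come from the clique-to-cycle reduction of Lincoln, Vassilevska Williams and Williams~\cite{LVW18}. The device $D_l$ has $2g+2$ levels, each with a copy of all $g$-tuples. We join $(y_1,\ldots,y_g)$ to $(y_2,\ldots,y_{g+1})$ on the next level if $y_1,\ldots,y_{g+1}$ and the entries of $l$ are pairwise adjacent in $\Gamma$. The entry and the exit of $(j,l)$ are the first and the last copy of $j$.

A monotone path between them spells a cyclic sequence of $2g+1$ vertices that starts with $j$, in which every $g+1$ consecutive vertices form a clique together with $l$. Any two positions of the cycle lie in such a window. So the path exists if and only if the entries of $j$ and $l$ are $2g$ distinct vertices of a $(3g+1)$-clique. This condition is symmetric in $j$ and $l$, so we may define the row devices in the same way.

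The graph $\widehat H_1$ has $\Oh(N^{2g})$ vertices and $\Oh(N^{2g+1})$ edges, and we apply Lemma~\ref{lem:isolate}. For the last statement, we have $mn^{1/2-\varepsilon}=\Oh(N^{3g+1-2g\varepsilon})$ for every $g$, and $m^{3/2-\varepsilon}=\Oh(N^{3g})$ for large $g$.
\end{proof}

\begin{theorem}\label{thm:triangle}
Suppose that {\sc Center} can be solved in $T(m)$ time on unweighted $5$-Helly graphs. Then, for $N^{1/3}\le\Delta\le N$, we can detect a triangle in an $N$-vertex graph of maximum degree at most $\Delta$ in $\tO\big((N\Delta)^{1/4}\cdot T(\Oh(N\Delta))\big)$ time.

In particular, under the BMM Conjecture, no combinatorial algorithm solves this problem in $\Oh(m^{5/4-\varepsilon})$ time, for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the input graph, and let $t=\lceil3(N\Delta)^{1/4}\rceil$. Note that $t=\Oh(\Delta)$, $t^2\ge9\Delta$ and $t^4\ge81N\Delta$. We draw independent uniform maps $f,f',\gamma,\gamma':V(\Gamma)\to[t]$ and $\phi:V(\Gamma)\to[4\Delta]$.

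There are $J=t^2$ rows and $J$ columns. An ordered pair $(u,v)$ of adjacent vertices is sent to the row $(f(u),f'(v))$ and to the column $(\gamma(u),\gamma'(v))$. It becomes a cell if no other pair is sent to the same place. For a fixed pair, this fails with probability at most $N\Delta/t^4+2\Delta/t^2<1/2$.

Each vertex $u$ gets a word of length $4\Delta$. It has the letter $y$ at position $i$ if $y$ is the only neighbour of $u$ with $\phi(y)=i$; the other positions are blank. If the words of $u$ and $v$ match, then these vertices have a common neighbour. Conversely, if $y$ is a common neighbour, then their words match at position $\phi(y)$ with probability at least $1-2\Delta/(4\Delta)=1/2$.

We cut the positions into at most $t$ segments of length $d=\lceil4\Delta/t\rceil$, padding with blanks, and we build one matching grid per segment. The device of column $(i,i')$ is the matching device of two lists: the words of the vertices $u$ with $\gamma(u)=i$, and the words of the vertices $v$ with $\gamma'(v)=i'$, all restricted to the segment. The entry and the exit of the cell $(u,v)$ are $u^0$ and $v^{d+1}$. The row devices are defined in the same way from $f$ and $f'$. In both devices, the entry and the exit are comparable exactly when the two words match within the segment. So this is a grid.

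Each word is used in $\Oh(t)$ devices, so the grid has size $\Oh(t^4+t^2d+tNd)=\Oh(N\Delta)$. A positive cell is an edge of a triangle. If $\Gamma$ has a triangle, then with probability at least $1/4$ one of the grids has a positive cell. We apply Lemma~\ref{lem:isolate} to each grid, and we repeat everything $\Oh(\log N)$ times. For the last statement, take $\Delta=N$: the running time is $\tO(N^{3-2\varepsilon})$.
\end{proof}

Theorem~\ref{thm:triangle} also restricts non-combinatorial algorithms. Abboud, Bringmann, Khoury and Zamir~\cite{ABKZ22} use the hypothesis that triangle detection needs $N^{2-o(1)}$ time when $\Delta=\sqrt N$. Under this hypothesis, {\em no} algorithm solves {\sc Center} on unweighted $5$-Helly graphs in $\Oh(m^{13/12-\varepsilon})$ time, since we would obtain the running time $\tO(N^{2-3\varepsilon/2})$.

\section{Median and diameter within $k$-Helly graphs}\label{sec:median}

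\begin{theorem}\label{thm:median}
Let $g\ge2$ be fixed. Detecting a $2g$-clique in an $N$-vertex graph reduces in $\Oh(N^{g+2})$ time to each of the following problems:
\begin{itemize}
\item[(i)] computing the diameter of an unweighted $4$-Helly graph of size $\Oh(N^{g+1})$;
\item[(ii)] finding a median of an unweighted $5$-Helly graph of size $\Oh(N^{g+2})$.
\end{itemize}
In particular, under the Combinatorial Clique Conjecture, neither problem has a combinatorial $\Oh(m^{2-\varepsilon})$-time algorithm, for any $\varepsilon>0$.
\end{theorem}

The last statement follows by taking $g\ge5/\varepsilon$. Let $\Gamma$ be the input graph and $\Sigma$ its vertex set. We may assume that $\Gamma$ has a $g$-clique. Part (i) adapts the reduction from Orthogonal Vectors in~\cite{RV13}.

\begin{proof}[Proof of Theorem~\ref{thm:median}(i)]
We use words of length $d=N$, indexed by $\Sigma$, over a single letter. For each $g$-clique $K$, the list $A$ has a word that is non-blank exactly on $K$. The list $B$ has a word that is non-blank exactly on the vertices that are not adjacent to all of $K$ (these include $K$). Two words $a\in A$ and $b\in B$ fail to match if and only if their cliques together form a $2g$-clique.

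Let $H$ be the matching device of $(A,B)$. Its first level consists of the vertices $a^0$, and its last level of the vertices $b^{d+1}$. So $\widehat H$ has diameter $d+2$ if some two words fail to match, and $d+1$ otherwise. In a void family, a member from below and a member from above intersect in a set $I$ as in Lemma~\ref{lem:thin}. Hence all levels are $4$-good, and we conclude by Lemma~\ref{lem:closure}.
\end{proof}

For part (ii), we use a wildcard letter $\star$. A {\em box} is a product of subsets of $\Sigma\cup\{\star\}$, called its {\em sides}, each of which is a singleton or contains $\star$. A box is {\em wild} if all its sides contain $\star$.

\begin{lemma}\label{lem:box}
Consider a family of boxes and of unions of two wild boxes, with empty intersection. Then some member $M$ is disjoint from the intersection of at most two non-wild boxes of the family. If $M$ is a box, then one non-wild box suffices.
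\end{lemma}

\begin{proof}
We define a word $\sigma$. If some box of the family has $i$-th side $\{y\}$ with $y\ne\star$, then we choose one such box $B_i$, and we set $\sigma_i=y$. Otherwise, we set $\sigma_i=\star$. Some member $M$ misses $\sigma$. Each of the one or two boxes that form $M$ has a side, say the $i$-th, that misses $\sigma_i$. We cannot have $\sigma_i=\star$, since then all $i$-th sides contain $\star$. So this box is disjoint from $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}(ii)]
We build an unweighted leveled graph $H$ with levels $-2,\ldots,g+1$. Level $0$ consists of all words $\sigma\in(\Sigma\cup\{\star\})^g$. The main part of $H$ rewrites a word one letter per level, as in the layered products of~\cite{PR14}. It does so twice, in opposite directions.
\begin{itemize}
\item {\em First sweep.} On level $t\le g$, it has a vertex $(u_1,\ldots,u_t,\sigma_{t+1},\ldots,\sigma_g)$ for all $u_i=(y_i,b_i)\in\Sigma\times\{0,1\}$ and all letters $\sigma_i\in\Sigma\cup\{\star\}$. An edge from level $t-1$ to level $t$ replaces $\sigma_t$ by $u_t$. This edge is present if $\sigma_t=\star$, or if $b_t$ is the truth value of ``$\sigma_t$ is adjacent in $\Gamma$ to all of $y_1,\ldots,y_t$''. We write $[y,b]$ for the vertices on level $g$.
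\item {\em Second sweep.} It has its own vertices on the levels $1,\ldots,g$, and it replaces the letters from right to left. The letter $\sigma_i$ is tested against $y_i,\ldots,y_g$. We write $[y,b]'$ for the vertices on level $g$.
\item {\em Level $g+1$.} Let $y\in\Sigma^g$ be any tuple that forms a $g$-clique, and let ${\bf 1}=(1,\ldots,1)$. For every pair $(b,b')\ne({\bf 1},{\bf 1})$, we add a vertex adjacent to $[y,b]$ and $[y,b']'$. We also add a vertex adjacent only to $[y,{\bf 1}]$, and a vertex adjacent only to $[y,{\bf 1}]'$.
\item {\em Rewards.} Let $W=\Oh(N^g)$ be the number of vertices created so far. For all $i<i'$ and every ordered pair $(v,v')$ of adjacent vertices of $\Gamma$, we add a vertex on level $-1$. It is adjacent to all words with $\sigma_i=v$ and $\sigma_{i'}=v'$, and to $W$ new leaves on level $-2$.
\item {\em Anchors.} We add two vertices on level $-1$ and two on level $1$, each adjacent to all of level $0$. Each gets $W'$ new leaves, on level $-2$ or $2$ respectively. Here $W'$ is $g+5$ times the number of vertices of $\widehat H$ other than these leaves.
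\end{itemize}
The graph $\widehat H$ has size $\Oh(N^{g+2})$ and diameter at most $g+4$.

\smallskip
\noindent
{\em The median.} The distances from a vertex to the leaves of the anchors sum to $8W'$ if it is on level $0$. By the distance formulas, they sum to at least $9W'$ for every other vertex, because no vertex of level $\pm1$ or $\pm2$ is comparable with leaves of both anchors on its side. By the choice of $W'$, every median is on level $0$.

By~\eqref{eq:dist}, a median is therefore a word that is comparable with as many vertices as possible. Each pair of positions holding adjacent vertices of $\Gamma$ contributes $W+1$ to this number. This exceeds the total contribution of the sweeps and of level $g+1$. So every median is a word $x\in\Sigma^g$ that forms a $g$-clique.

Such a word $x$ is comparable with exactly $N^t$ vertices on level $t$ of each sweep. For each clique $y$, it is comparable with exactly one vertex $[y,b]$ and one vertex $[y,b']'$. Then it is comparable with $2^{g+1}-1$ of the vertices created for $y$ on level $g+1$, and with one more if and only if $b=b'={\bf 1}$. The two sweeps together test every pair $(x_i,y_{i'})$. So $b=b'={\bf 1}$ means that $x$ and $y$ form a $2g$-clique. Hence $\Gamma$ has a $2g$-clique if and only if the median we are given extends to one, and we check this in $\Oh(N^g)$ time.

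\smallskip
\noindent
{\em The Helly number.} We show that all levels are $5$-good. On level $-1$, the shadows from below are singletons. On level $0$, a vertex of level $g+1$ has as its shadow a wild box or a union of two wild boxes, and all other shadows are boxes. By Lemma~\ref{lem:box}, this level is $4$-good.

Consider a void family on a level $1\le\alpha\le g$. We may assume that no member is a singleton, so that no member from above comes from a leaf of an anchor. A {\em fibre} is the set of all vertices of one sweep on level $\alpha$ with given values of the $u_i$. We identify it with $(\Sigma\cup\{\star\})^{g-\alpha}$. Every shadow meets a fibre in a box or in the empty set. Indeed:
\begin{itemize}
\item from a lower level that is nonnegative, it meets the fibre in at most one vertex;
\item from a negative level, the shadow on level $0$ is a box, and the letters are tested independently of each other;
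\item from above, each remaining letter is either fixed or is subject to one test, which $\star$ passes.
\end{itemize}
By Lemma~\ref{lem:box}, for each fibre, either one member is disjoint from it, or two members have disjoint traces on it and one of these traces is a non-wild box.

If some member $B$ from above lies within one fibre, then $B$, at most two members for this fibre, and a member from below form a void subfamily. Otherwise, all members from above come from level $g+1$. Each lies within two fibres, and its nonempty traces are wild. We take one of them, and at most two members for each of its two fibres. If a non-wild trace was used, then it belongs to a member from below, and these at most five members form a void subfamily. If not, then we took at most three members, and we add one from below. By Lemma~\ref{lem:closure}, $\widehat H$ is $5$-Helly.
\end{proof}

\end{document}
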